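\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\X{{\mathcal X}}
\def\J{{\mathcal J}}
\def\Pmn{{P^m_n}}
\def\Vp{{V_{\mathrm{prim}}}}
\def\fa{{\boldsymbol a}}
\def\fb{{\boldsymbol b}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Proj}{Proj}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}
\newtheorem{example}[defi]{Example}
\newtheorem{reminder}[defi]{Reminder}

\title[A Dihedral Quotient of the Fermat Hypersurface]{On a Dihedral Quotient of the Fermat Hypersurface and the Zeta Function of its Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

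\begin{document}

\begin{abstract}
  We give a short proof of Br\"unjes's formula for the Frobenius action on the $l$-adic
  cohomology, and hence for the zeta function, of any form of the Fermat equation of degree
  $m$ over a finite field of characteristic greater than $m$ containing the $m$-th roots of unity.
  The forms are found by factoring their Hessians. The sign in the formula comes from the fact
  that the quotient of the Fermat hypersurface by a dihedral group is a weighted projective space.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Fermat equation}
\[
  \Pmn:=X_1^m+\ldots+X_n^m=0
\]
is among the few equations over a finite field $k=\F_q$ whose arithmetic can be written down in
every dimension. Weil \cite{weil} counted its solutions with Jacobi sums. For
$q\equiv1\pmod m$, these sums are the eigenvalues of Frobenius on certain canonical lines
$V_\fa$ in the cohomology of the \emph{Fermat hypersurface} $\X$ (see \cite{deligne} and
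Theorem \ref{weildeligne} below).

For a projective variety $Y$ over $k$, write $H^i(Y)$ for the $\Q_l$-cohomology of
$Y\times_k\bar k$, where $l\nmid q$, and $F_Y$ for the morphism that raises coordinates to the
$q$-th power. The Galois representation on $H^i(Y)$ is determined by the geometric Frobenius,
which acts as $F_Y^*$. The link with counting points is

\begin{thm}\label{trace}(Grothendieck, see \cite[Rapport]{sga})\\
  We have $\#Y(k)=\sum_i(-1)^i\Tr(F_Y^*\,|\,H^i(Y))$ and
  \[
    Z(Y,t):=\exp\Bigl(\sum_{j\geq1}\#Y(\F_{q^j})\frac{t^j}{j}\Bigr)
    =\prod_i\det\bigl(1-F_Y^*t\,|\,H^i(Y)\bigr)^{(-1)^{i+1}}.
  \]
\end{thm}

An equation that turns into $\Pmn$ after a linear substitution over $\bar k$ is called a
\emph{form} of $\Pmn$. Diagonal equations are forms, and so is
\begin{equation}\label{eqexample}
  2X_1^3+X_1X_2^2+3X_3^3=0
\end{equation}
over $\F_7$. Br\"unjes \cite[Theorem 4.11]{br} (see also \cite{brbook}) computed $F_Y^*$ for all
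forms. His proof has two parts. The first is a classification of forms by non-abelian Galois
cohomology, which he credits also to Rupprecht. The second, and harder, is
\cite[Proposition 4.9]{br}: \emph{a transposition that preserves a line $V_\fa$ acts on it by
$-1$}. He proves this by counting fixed points for $n\leq3$ and then passing to larger $n$ through
the blow-ups in Shioda's inductive structure of Fermat varieties.

Other routes to this sign are known. Goutet \cite{goutet}, working with Dwork hypersurfaces,
removes the induction. He finds the trace of a transposition from the Deligne--Lusztig fixed point
formula and Hirzebruch's formula for the Euler characteristic of a hypersurface, and compares it
with the dimension of the sum of the eigenspaces that the transposition preserves. Ch\^enevert
\cite{chenevert} computes such traces for general smooth hypersurfaces. Over $\mathbb C$ the sign
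can be seen on Griffiths' residue forms \cite{griffiths}, and Stapledon \cite{stapledon} obtains
the representation of $S_n$ from equivariant Hodge theory; these results reach characteristic $p$
by lifting and comparison theorems.

Our argument computes no trace of a transposition and stays in characteristic $p$. If
$\tau=(12)$ fixed a line $V_\fa$ pointwise, so would the dihedral group $D$ generated by $\tau$ and
the substitutions $(X_1,X_2)\mapsto(\xi X_1,\xi^{-1}X_2)$ with $\xi^m=1$. But the invariants of $D$
in $X_1,X_2$ are generated by $X_1X_2$ and $X_1^m+X_2^m$, and the Fermat equation eliminates the
second generator. So $\X/D$ is a weighted projective space, whose cohomology has no room for
$V_\fa$. This covers all $n\geq2$ at once. We also dispense with the Galois cohomology, since a form
can be read off from its Hessian.

The tools are familiar. That a hypersurface defined by a fundamental invariant of a reflection
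group has a weighted projective space as quotient is recorded by Bonnaf\'e and Sarti
\cite[\S3.1]{bs}. Passing to symmetric functions is the idea of Weil's proof of the
Hasse--Davenport relation \cite{weil}, and Deligne meets the sign character in the cohomology of
exponential sums in \cite[Sommes trig.]{sga}. The Hessian is used in the same way in Kayal's
equivalence test \cite{kayal}. We have not found the proof of the sign rule through $\X/D$ in the
literature. The final formula, the matrix $B$ of \ref{twist} and the basis of \ref{basis} are
taken from \cite{br}, but no result of that paper is assumed. The only results we quote are
\ref{trace}, \ref{weildeligne} and \ref{quotient}.

In the first section we write down all forms and their Frobenius maps. In the second we prove the
sign rule and deduce the main result, Theorem \ref{main}. The third contains some remarks on the
hypotheses.

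\section{Forms as trace forms}

Throughout, $m\geq3$ and $n\geq2$. The field $k=\F_q$ has characteristic $p>m$ and contains the
group $\mu_m$ of $m$-th roots of unity of $K:=\bar k$. The arithmetic Frobenius
$f\in\Gal(K/k)$ acts on polynomials and matrices through their coefficients.

We regard $W:=\mu_m^n\rtimes S_n$ as a subgroup of $\GL(n,k)$: a tuple
$\zeta=(\zeta_1,\ldots,\zeta_n)$ is a diagonal matrix, and a permutation acts on $n$-tuples by
$(\sigma w)_{\sigma(j)}=w_j$. This group preserves $\Pmn$.

\begin{defi}\label{defform}
  A \emph{form} of $\Pmn$ is a polynomial $Q\in k[X_1,\ldots,X_n]$ with $\Pmn(AX)=cQ$ for some
  $A\in\GL(n,K)$ and $c\in K^\times$. Rescaling $A$, we may take $c=1$.

  Let $L=\prod_{i=1}^rL_i$ with $L_i=\F_{q^{n_i}}$ and $\sum n_i=n$, let
  $x=(x_1,\ldots,x_r)\in L^\times$, and let $e_1,\ldots,e_n$ be a $k$-basis of $L$. Write
  $e_1X_1+\ldots+e_nX_n=(\lambda_1,\ldots,\lambda_r)$, so that $\lambda_i$ is a linear form over
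  $L_i$. The associated \emph{trace form} is
  \[
    \Pmn\{L,x\}:=\sum_{i=1}^r\Tr_{L_i/k}\Bigl(\frac{\lambda_i^m}{x_i}\Bigr)
    =\sum_{i=1}^r\sum_{j=0}^{n_i-1}f^j\Bigl(\frac{\lambda_i^m}{x_i}\Bigr).
  \]
  Another choice of basis changes it by a $k$-linear substitution.
\end{defi}

\begin{prop}\label{forms}
  Every form $Q$ of $\Pmn$ equals $\Pmn\{L,x\}$ for some $L$, $x$ and basis of $L$.
\end{prop}

\begin{proof}
  Write $Q=\Pmn(AX)=\ell_1^m+\ldots+\ell_n^m$ with independent linear forms $\ell_j$ over $K$.
  The Hessian determinant
  \[
    \det\Bigl(\frac{\partial^2Q}{\partial X_i\partial X_j}\Bigr)
    =\bigl(m(m-1)\bigr)^n(\det A)^2(\ell_1\cdots\ell_n)^{m-2}
  \]
  is non-zero and has coefficients in $k$. By unique factorization, $f$ permutes the $\ell_j$ up to
  scalars. As $f$ fixes the sum of the linearly independent polynomials $\ell_j^m$, it permutes
  these exactly.

  Let the orbits have lengths $n_1,\ldots,n_r$. Write a member of the $i$-th orbit as
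  $\lambda_i^m/x_i$, where $x_i\in K^\times$ and the linear form $\lambda_i$ has first non-zero
  coefficient $1$. This expression is unique, so $f^{n_i}$ fixes $\lambda_i$ and $x_i$. Thus both are
  defined over $L_i:=\F_{q^{n_i}}$, and the orbit has sum $\Tr_{L_i/k}(\lambda_i^m/x_i)$.

  Define $e_j\in L:=\prod L_i$ by $\sum e_jX_j=(\lambda_1,\ldots,\lambda_r)$. If $\sum c_je_j=0$ with
  $c\in k^n$, then all conjugates of all $\lambda_i$ vanish at $c$. Hence so do all $\ell_j$, and
  $c=0$. So the $e_j$ are a basis of $L$.
\end{proof}

\begin{prop}\label{twist}
  Let $Q=\Pmn\{L,x\}$, and choose $y_i\in K$ with $y_i^m=x_i$. Cut $\{1,\ldots,n\}$ into consecutive
  blocks of lengths $n_1,\ldots,n_r$, and define $\zeta\in\mu_m^n$ and $\sigma\in S_n$ by
  \begin{equation}\label{eqtwist}
    \boxed{\zeta\sigma=\prod_{i=1}^r\Bigl[\bigl(y_i^{q^{n_i}-1},1,\ldots,1\bigr)\cdot z_{n_i}\Bigr],}
  \end{equation}
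  where the $i$-th factor acts on the $i$-th block and $z_d$ is the cycle $(1\,2\ldots d)$.
  Let $B$ be the matrix whose rows are the linear forms
  \[
    \ell_{i,j}:=f^j(\lambda_i/y_i)\qquad(1\leq i\leq r,\ 0\leq j<n_i)
  \]
  in lexicographic order. Then $B$ is invertible, $\Pmn(BX)=Q$ and $B=\zeta\sigma\cdot f(B)$.
\end{prop}

\begin{proof}
  Up to non-zero factors in the rows, $B$ is the matrix $(\varphi(e_j))$, where $\varphi$ runs through
  the $n$ homomorphisms of $k$-algebras $L\to K$. These are linearly independent over $K$, so $B$ is
  invertible. By definition, $Q=\sum\ell_{i,j}^m$. The element $y_i^{q^{n_i}-1}$ lies in $\mu_m$
  because $x_i\in L_i^\times$. Finally, since $f^{n_i}$ fixes $\lambda_i$,
  \[
    \ell_{i,0}=y_i^{q^{n_i}-1}f(\ell_{i,n_i-1}),\qquad
    \ell_{i,j}=f(\ell_{i,j-1})\quad(0<j<n_i).
  \]
  This is the identity $B=\zeta\sigma\cdot f(B)$, read row by row.
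\end{proof}

\section{$l$-adic cohomology and the dihedral quotient}

Fix a prime $l\neq p$ with $l\equiv1\pmod m$ and an injective character
$\omega:\mu_m\to\Q_l^\times$. Then $\chi(u):=\omega(u^{(q-1)/m})$ is a character of $k^\times$ of
order $m$. Let $\X\subset\P^{n-1}$ be the hypersurface $\Pmn=0$, and put $F:=F_\X$ and
$V:=H^{n-2}(\X)$. The group $W$ acts on $\X$ and commutes with $F$. It acts on cohomology by
pull-back, so that $(gg')^*=g'^*g^*$.

\begin{defi}
  Let $A^m_n$ be the set of $\fa=(a_1,\ldots,a_n)\in(\Z/m\Z)^n$ with $\sum a_j=0$ and all
  $a_j\neq0$. For $\fa\in A^m_n$ and $\zeta\in\mu_m^n$, put
  \begin{gather*}
    \zeta^\fa:=\prod_j\omega(\zeta_j)^{a_j},\qquad
    V_\fa:=\{v\in V\mid\zeta^*v=\zeta^\fa v\text{ for all }\zeta\in\mu_m^n\},\\
    \J(\fa):=(-1)^n\sum_{\substack{u_2,\ldots,u_n\in k^\times\\1+u_2+\ldots+u_n=0}}
    \chi(u_2)^{a_2}\cdots\chi(u_n)^{a_n}.
  \end{gather*}
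  Write $[\fa]$ for the $S_n$-orbit of $\fa$, and set
  $V_{[\fa]}:=\bigoplus_{\fb\in[\fa]}V_\fb$ and $\Vp:=\bigoplus_{\fa\in A^m_n}V_\fa$.
\end{defi}

\begin{thm}\label{weildeligne}(Weil \cite{weil}, Deligne \cite[\S7]{deligne})\\
  Let $h$ be the hyperplane class, which is fixed by $W$ and satisfies $F^*h=qh$. Then
  $1,h,\ldots,h^{n-2}$ are non-zero and
  \[
    H^*(\X)=\Vp\oplus\bigoplus_{i=0}^{n-2}\Q_l\,h^i.
  \]
  For $\fa\in A^m_n$, the space $V_\fa$ is a line on which $F^*$ acts as $\J(\fa)$.
\end{thm}

\begin{rem}
  Conventions in the literature differ by $\fa\mapsto-\fa$, so we check the eigenvalue for ours.
  Let $\zeta$ run through the $m^{n-1}$ elements of $\mu_m^n$ with $\zeta_1=1$. By the trace formula,
  the eigenvalue is $(-1)^nm^{1-n}\sum\zeta^{-\fa}$, summed over the pairs $(\zeta,w)$ with
  $w\in\X(K)$ and $\zeta Fw=w$. A point with some $w_j=0$ contributes zero, as $a_j\neq0$.
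  For the other points take $w_1=1$. The condition then says that $u_j:=w_j^m$ lies in $k^\times$ and
  $\zeta_j^{-1}=u_j^{(q-1)/m}$. Each $(u_2,\ldots,u_n)$ occurs $m^{n-1}$ times, and we get $\J(\fa)$.
\end{rem}

For $\sigma\in S_n$, the matrix $\sigma\zeta\sigma^{-1}$ is diagonal with entries
$\zeta_{\sigma^{-1}(j)}$. Hence
\begin{equation}\label{eqperm}
  \sigma^*V_\fa=V_{\sigma^{-1}\fa},\qquad
  \sigma^{-1}\fa=(a_{\sigma(1)},\ldots,a_{\sigma(n)}).
\end{equation}
Since $\sigma^*$ commutes with $F^*$, it follows that $\J$ is constant on each orbit $[\fa]$.

\begin{reminder}\label{quotient}(see \cite[Proposition 3.2.1]{hn})\\
  If a finite group $G$ acts on a projective variety $Z$ over $K$, then
  $H^i(Z/G)\cong H^i(Z)^G$. Indeed, the quotient map $\pi$ is finite and its fibres are orbits, so
  $H^i(Z)=H^i(Z/G,\pi_*\Q_l)$ and $(\pi_*\Q_l)^G=\Q_l$.
\end{reminder}

We come to the key step.

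\begin{prop}\label{sign}
  If a transposition $\tau$ fixes $\fa\in A^m_n$, then $\tau^*=-1$ on $V_\fa$.
\end{prop}

\begin{proof}
  We may assume $\tau=(12)$, so $a_1=a_2$. Let $D\subset W$ be the dihedral group of order $2m$
  generated by $\tau$ and the elements $\delta_\xi:=(\xi,\xi^{-1},1,\ldots,1)$, $\xi\in\mu_m$. Put
  \[
    u:=X_1^m+X_2^m,\qquad w:=X_1X_2.
  \]
  A monomial $X_1^iX_2^j$ is fixed by all $\delta_\xi$ if and only if $i\equiv j\pmod m$. So
  $K[X_1,X_2]^D$ is spanned by the $w^i(X_1^{mj}+X_2^{mj})$. The bracket is symmetric in $X_1^m$ and
  $X_2^m$, hence a polynomial in $u$ and $w^m$. Thus $K[X_1,X_2]^D$ is the polynomial ring $K[u,w]$.
  Taking $D$-invariants is exact because $p\nmid2m$, so
  \[
    \bigl(K[X_1,\ldots,X_n]/(\Pmn)\bigr)^D
    =\frac{K[u,w,X_3,\ldots,X_n]}{(u+X_3^m+\ldots+X_n^m)}
    =K[w,X_3,\ldots,X_n].
  \]
  As $w$ has degree $2$, this graded ring is also the ring of invariants of $T\mapsto-T$ in
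  $K[T,X_3,\ldots,X_n]$. Taking $\Proj$, we get
  \[
    \boxed{\X_K/D\cong\P_K^{n-2}/\{\pm1\},}
  \]
  where $-1$ changes the sign of the first coordinate.

  By \ref{quotient}, $\dim V^D\leq\dim H^{n-2}(\P^{n-2})$. The right-hand side is $0$ for odd $n$. For
  even $n$ it is $1$, and $V^D$ already contains $h^{(n-2)/2}$. In both cases $V^D\cap\Vp=0$.

  The $\delta_\xi$ act trivially on $V_\fa$ because $a_1=a_2$. So the involution $\tau^*$ of $V_\fa$
  fixes no non-zero vector, and it must be $-1$.
\end{proof}

\begin{cor}\label{basis}
  Let $\fa\in A^m_n$ and $0\neq v\in V_\fa$. For $\fb\in[\fa]$, choose $\sigma_\fb\in S_n$ with
  $\sigma_\fb^{-1}\fa=\fb$ and put $v_\fb:=\sgn(\sigma_\fb)\,\sigma_\fb^*v$. The $v_\fb$ do not depend
  on the choice of the $\sigma_\fb$ and form a basis of $V_{[\fa]}$. For all $\zeta\in\mu_m^n$ and
  $\sigma\in S_n$,
  \begin{equation}\label{eqbasis}
    \boxed{\zeta^*v_\fb=\zeta^\fb\,v_\fb,\qquad\sigma^*v_\fb=\sgn(\sigma)\,v_{\sigma^{-1}\fb}.}
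  \end{equation}
\end{cor}

\begin{proof}
  By \eqref{eqperm}, $v_\fb$ spans $V_\fb$. The stabilizer of $\fa$ is a product of symmetric groups
  and so is generated by transpositions. By \ref{sign}, each of its elements $\rho$ satisfies
  $\sgn(\rho)\rho^*v=v$. Any other choice of $\sigma_\fb$ is of the form $\rho\sigma_\fb$ and therefore
  gives the same $v_\fb$. Choosing $\sigma_\fb\sigma$ for $\sigma^{-1}\fb$, we get
  $v_{\sigma^{-1}\fb}=\sgn(\sigma)\sigma^*v_\fb$.
\end{proof}

We can now prove the theorem of Br\"unjes. Fix a basis as in \ref{basis} for each orbit in $A^m_n$.

\begin{thm}\label{main}
  Let $m\geq3$ and $n\geq2$, and let $k=\F_q$ have characteristic greater than $m$ and contain
  $\mu_m$. Let $Q$ be a form of $\Pmn$ and $Y$ the hypersurface $Q=0$. Then $Q=\Pmn\{L,x\}$ for some
  $L$ and $x$ as in \ref{defform}. For any such expression, with $B$, $\zeta$ and $\sigma$ as in
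  \ref{twist}, the following hold.
  \begin{enumerate}
    \item[(i)]
      The cocycle $s\mapsto B\cdot s(B)^{-1}$, which defines the class of $Q$ in
      $H^1(\Gal(K/k),W)$, has the value \eqref{eqtwist} at $f$. If $H^*(Y)$ is identified with
      $H^*(\X)$ by $B$, then $F_Y^*=(\zeta\sigma)^*\circ F^*$.
    \item[(ii)]
      If $H^*(Y)$ is identified with $H^*(\X)$ by $\sigma B$, then $F_Y^*$ preserves each
      $V_{[\fa]}$, and for $\fb\in[\fa]$
      \[
        \boxed{F_Y^*v_\fb=\J(\fa)\cdot\sgn(\sigma)\cdot
        \prod_{j=1}^n\omega(\zeta_j)^{b_{\sigma(j)}}\cdot v_{\sigma^{-1}\fb}.}
      \]
      Under the identification by $B$, the same formula holds with exponents $b_j$.
    \item[(iii)]
      The zeta function of $Y$ is
      \[
        \boxed{Z(Y,t)=\det\bigl(1-F_Y^*t\,|\,\Vp\bigr)^{(-1)^{n+1}}
        \prod_{i=0}^{n-2}\frac1{1-q^it}.}
      \]
  \end{enumerate}
\end{thm}

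\begin{proof}
  The first assertion is \ref{forms}. By \ref{twist}, $B$ defines an isomorphism $Y_K\to\X_K$, and
  $B\cdot f(B)^{-1}=\zeta\sigma$. Raising coordinates to the $q$-th power gives
  $F\circ B=f(B)\circ F_Y$, and therefore
  \[
    B\circ F_Y=\zeta\sigma\circ f(B)\circ F_Y=\zeta\sigma\circ F\circ B.
  \]
  Since $W$ commutes with $F$, this proves (i). It also shows that $\sigma B$ carries $F_Y$ to
  $\sigma\zeta\circ F$.

  On $V_{[\fa]}$, the map $F^*$ is the scalar $\J(\fa)$. By \eqref{eqbasis},
  \[
    (\sigma\zeta)^*v_\fb=\sgn(\sigma)\,\zeta^{\sigma^{-1}\fb}\,v_{\sigma^{-1}\fb},\qquad
    (\zeta\sigma)^*v_\fb=\sgn(\sigma)\,\zeta^{\fb}\,v_{\sigma^{-1}\fb},
  \]
  which proves (ii). Finally, $F_Y^*h^i=q^ih^i$ because $W$ fixes $h$. So (iii) follows from
  \ref{trace} and \ref{weildeligne}.
\end{proof}

The matrix in (ii) is monomial, so its characteristic polynomial can be read off from the orbits
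$O$ of $\sigma$ on $A^m_n$:
\begin{equation}\label{eqproduct}
  \det\bigl(1-F_Y^*t\,|\,\Vp\bigr)
  =\prod_O\Bigl(1-t^{\#O}\prod_{\fb\in O}\sgn(\sigma)\,\zeta^\fb\J(\fb)\Bigr).
\end{equation}

\begin{example}
  Take $m=n=3$ and $k=\F_7$. Let $L=\F_7(\iota)\times\F_7$ with $\iota^2=-1$, with basis $(1,0)$,
  $(\iota,0)$, $(0,1)$, and let $x=(1,5)$. The trace form is the cubic \eqref{eqexample}, and
  \eqref{eqtwist} gives $\zeta=(1,1,4)$ and $\sigma=(12)$.

  Put $\varepsilon:=\omega(2)$. We have $A^3_3=\{(1,1,1),(2,2,2)\}$ and $\J(1,1,1)=1+3\varepsilon$.
  So $F_Y^*$ has the eigenvalue $-\varepsilon^2(1+3\varepsilon)=\varepsilon-2$ and its conjugate, and
  \[
    Z(Y,t)=\frac{1+5t+7t^2}{(1-t)(1-7t)}.
  \]
  This gives $\#Y(\F_7)=13$. Indeed, there is one point with $X_1=0$, and for $X_1=1$ there are two
  points for each $X_3\neq0$ and none for $X_3=0$. Without the sign, the formula would have given $3$.
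\end{example}

\section{Remarks on the hypotheses}

The assumption $p>m$ was used only through $p\nmid m(m-1)$, so Theorem \ref{main} holds under this
weaker condition. Liendo and V\'asquez \cite{lv} work under the same condition when they count the
forms of Fermat hypersurfaces. As they point out, for $m=p^e+1$ the Fermat equation is Hermitian and
has many automorphisms outside $W$.

The proof of \ref{sign} did not use that $V_\fa$ is a line, and it used little about the equation.
The quotient by $D$ is the same for every hypersurface
\[
  X_1^m+X_2^m+G(X_1X_2,X_3,\ldots,X_n)=0.
\]
In particular, the argument applies to the smooth Dwork hypersurfaces
$\sum X_j^n=n\psi X_1\cdots X_n$ for $p\nmid2n$. There it gives the first assertion of
\cite[Theorem 4.16]{goutet}.

If $k$ does not contain $\mu_m$, Propositions \ref{forms} and \ref{sign} remain valid with the same
proofs. However, $F^*$ then permutes the lines $V_\fa$ instead of preserving them. That case is
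discussed in \cite[\S5]{br}. It lies outside the main theorem of that paper, and we do not treat it
here.

\end{document}
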